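\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Impartial Selection with Additive Guarantees\\via Iterated Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rule that chooses one of $n$ individuals from their nominations of each other
is impartial if nobody's nominations have a bearing on whether they themselves
are chosen. Cembrano, Fischer, Hannon, and Klimm proved that with
$O(n^\kappa)$ nominations per individual, a deterministic impartial rule can
come within $O(n^{(1+\kappa)/2})$ of the largest number of nominations
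received, and within $\sqrt{7.25n}$ when there is at most one nomination per
individual. We give a one-page proof of this theorem. Where the original
mechanism deletes the nominations cast by popular individuals, ours makes these
individuals nominate everyone else. The outcome of this process does not depend
on the order of its steps, and impartiality follows at once. With at most $k$
nominations per individual we obtain a guarantee of $\sqrt{6kn}$, which also
improves the constant.
\end{abstract}

\section{Introduction}

When a committee elects its chair or a society awards a prize to one of its
members, the people who vote are also the people who can win. A strong
candidate may then be tempted to withhold support from a rival.
\citet{alon2011} and \citet{holzman2013} modeled this situation by a directed
graph with a vertex for each individual and an edge for each nomination, and
asked for mechanisms that are \emph{impartial}: whether a vertex is selected
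must not depend on its outgoing edges. Both papers show that deterministic
impartial mechanisms can be forced to make poor choices when these are measured
by a ratio of indegrees. This led \citet{caragiannis2022} to study
\emph{additive} guarantees, which bound the difference between the maximum
indegree and the indegree of the selected vertex. For graphs with $n$ vertices
and outdegree one they achieved a guarantee of $O(\sqrt n)$ using randomization.

\citet{cembrano2024} showed that randomization is not needed. Their main theorem
provides a deterministic impartial mechanism with guarantee
$O(n^{(1+\kappa)/2})$ for outdegrees $O(n^\kappa)$, where $\kappa\in[0,1]$,
and with guarantee $\sqrt{7.25n}$ for outdegrees at most one. This \emph{twin
threshold mechanism} repeatedly deletes the outgoing edges of vertices above a
lower threshold, in decreasing order of their current indegrees, and then
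selects among the vertices that remain above a higher threshold. The difficulty
lies in proving that it is impartial. One deletion can delay or prevent another,
so a change to a single edge can set off a cascade. The proof follows this
cascade along a chain of vertices that alternates between two runs of the
mechanism, and then shows that the chain and its in-neighbors include many
distinct vertices of large indegree. To our knowledge, no simpler proof of the
theorem has appeared.

\subsection{Our Contribution}

We prove the theorem with a different mechanism, which has a single threshold
and no cascade to follow. Whenever the indegree of a vertex reaches the
threshold, we \emph{add} edges from that vertex to all others. This hides its
nominations just as well as deleting them would. But additions never prevent one
another, so the process ends in the same graph in whatever order they are made.
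The outgoing edges of a vertex that starts at or above the threshold leave no
trace in this graph, and we only ever select such vertices.

The mechanism is therefore impartial for every threshold and on all graphs. The
bound on the outdegrees enters only in the performance guarantee, where we sum
an arithmetic progression of indegrees in a single graph. For outdegrees at most
$k$ the resulting guarantee is $\sqrt{6kn}$, for all $n$ and $k$. The proof is
self-contained, and the mechanism runs in time $O(n^2)$.

\subsection{Related Work}

The closest work is that of \citet{cembrano2024}. We take from it the plan of
neutralizing the outgoing edges of popular vertices iteratively, the use of a
threshold below which nobody is selected, and the idea of comparing an
arithmetic progression of indegrees with the number of edges. What is new here
is the use of addition in place of deletion, and the proof of impartiality that
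this permits. We reprove their existence theorem, but not the impartiality of
their particular mechanism. Selection above a threshold goes back further, to
the majority rule with default of \citet{holzman2013} and the supermajority
rules studied by \citet{mackenzie2020}.

That a monotone process of adding edges has a unique end result is a standard
fact. It underlies the graph closure of \citet{bondy1976}, for example, and is
an instance of the existence of least fixed points \citep{tarski1955}. We
include the short argument in Lemma~\ref{lem:closure}.

Stronger guarantees are available in other models. Randomized impartial
mechanisms can obtain half of the maximum indegree in expectation
\citep{fischer2015}, and a fraction tending to one as the maximum indegree grows
\citep{bousquet2014}. A deterministic impartial mechanism that may select up to
$k+1$ vertices, where $k$ bounds the outdegrees, can ensure that each of them is
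within one of the maximum indegree \citep{cembrano2022}.

\section{Preliminaries}

We follow the notation of \citet{cembrano2024}. Write $\NN=\{1,2,\dots\}$. For
$n,k\in\NN$, the set $\calG_n$ consists of the loopless directed graphs
$G=(N,E)$ on $N=\{1,\dots,n\}$, and $\calG_n(k)$ consists of those in which no
outdegree exceeds~$k$. The indegree and outdegree of $v$ in $G$ are
$\delta^-(v,G)$ and $\delta^+(v,G)$, and $\Delta(G)$ is the largest indegree
in~$G$. For $G,H\in\calG_n$ we say that $H$ \emph{contains} $G$ if every edge of
$G$ is an edge of $H$.

A \emph{mechanism} $f$ assigns to each $G\in\calG_n$ a set $f(G)\subseteq N$
with at most one element. It is \emph{impartial} on $\calG'\subseteq\calG_n$ if,
for all $v\in N$ and all $G,G'\in\calG'$ that differ only in edges leaving $v$,
we have $v\in f(G)$ exactly when $v\in f(G')$. The \emph{loss} of $f$ on $G$ is
$\Delta(G)-\delta^-(v,G)$ if $f(G)=\{v\}$, and $\Delta(G)$ if $f(G)=\emptyset$.
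We call $f$ \emph{$\alpha$-additive} on $\calG'$ if its loss is at most $\alpha$
on every graph in $\calG'$.

\section{Iterated Addition of Nominations}

Suppose that we only select vertices with indegree at least some threshold
$T\in\NN$. A vertex has no control over its own indegree, so for impartiality it
is enough that these vertices have no influence on the outcome. A first attempt
is to overwrite their nominations by giving each of them an edge to every other
vertex. Doing this once does not suffice, because a single nomination can decide
whether some other vertex has indegree $T-1$ or $T$, and hence whether the edges
of that vertex are overwritten too. The remedy is to continue until nothing
changes, counting the added edges toward the threshold. This yields the
following result, which contains Theorem~1 of \citet{cembrano2024}.

\begin{theorem}\label{thm:main}
For all $n,k\in\NN$, some mechanism is impartial and $\sqrt{6kn}$-additive on
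$\calG_n(k)$. In particular, the guarantee is $O(n^{(1+\kappa)/2})$ when
$k=O(n^\kappa)$ with $\kappa\in[0,1]$, and it is $\sqrt{6n}<\sqrt{7.25n}$ when
$k=1$.
\end{theorem}

The mechanism, which we call the \emph{closure mechanism}, is given in
Algorithm~\ref{alg:closure}. Note that the candidate $w$ is chosen in the
enlarged graph, whereas its eligibility is tested in the input graph.

\begin{algorithm}[ht]
\SetAlgoNoLine
\KwIn{Graph $G\in\calG_n$.}
\KwOut{Set of at most one vertex.}
$H\gets G$\;
\While{there is a vertex $v$ with $\delta^-(v,H)\geq T$ and $\delta^+(v,H)<n-1$}{
  pick such a vertex $v$, and add to $H$ all missing edges from $v$ to other vertices\;
}
$w\gets\max\{u\in N:\delta^-(u,H)=\Delta(H)\}$\;
\eIf{$\delta^-(w,G)\geq T$}{\Return $\{w\}$\;}{\Return $\emptyset$\;}
\caption{Closure mechanism with threshold $T$}
\label{alg:closure}
\end{algorithm}

No vertex is picked twice, so there are at most $n$ iterations, each of which
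can be carried out in time $O(n)$. Call a graph \emph{closed} if each of its
vertices with indegree at least $T$ has an edge to every other vertex. We first
identify the graph that the loop computes.

\begin{lemma}\label{lem:closure}
At the end of the loop, $H$ is a closed graph that contains $G$, and every
closed graph that contains $G$ also contains $H$.
\end{lemma}

\begin{proof}
The loop only adds edges, and it stops exactly when $H$ is closed. Let $K$ be
any closed graph containing $G$. Initially $K$ contains $H$. If this is true
when a vertex $v$ is picked, then $\delta^-(v,K)\geq\delta^-(v,H)\geq T$, so $K$
has all edges from $v$ to other vertices and still contains $H$ after the
iteration.
\end{proof}

The final graph $H$ is thus the unique smallest closed graph containing $G$,
regardless of the order in which vertices are picked. We denote it by $\cl(G)$.

\begin{lemma}\label{lem:impartial}
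For all $n,T\in\NN$, the closure mechanism with threshold $T$ is impartial on
$\calG_n$.
\end{lemma}

\begin{proof}
Let $G$ and $G'$ differ only in edges leaving $v$, so that
$\delta^-(v,G)=\delta^-(v,G')$. If this indegree is less than $T$, then $v$ is
selected in neither graph. Otherwise, a closed graph that contains one of $G$
and $G'$ has all edges from $v$ to other vertices, and therefore contains both.
Lemma~\ref{lem:closure} then gives $\cl(G)=\cl(G')$. The candidate $w$ is hence
the same for both inputs, and for both of them $v$ is selected if and only if
$v=w$.
\end{proof}

It remains to bound the loss. The point is that a long run of the loop requires
many edges in the input.

\begin{lemma}\label{lem:loss}
Let $M,s,T\in\NN$ satisfy $T>M/s+(s-1)/2$. Then the closure mechanism with
threshold $T$ has loss at most $T+s-2$ on every graph with at most $M$ edges.
\end{lemma}

\begin{proof}
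Let $G$ have at most $M$ edges, and let $v_1,\dots,v_m$ be the distinct vertices
picked by the loop, in this order. An iteration raises each indegree by at most
one. Since $v_j$ has indegree at least $T$ after $j-1$ iterations, we have
$\delta^-(v_j,G)\geq T-(j-1)$. If $m\geq s$, this gives the contradiction
\[
  M\;\geq\;\sum_{j=1}^{s}\delta^-(v_j,G)\;\geq\;sT-\frac{s(s-1)}{2}\;>\;M.
\]
So there are at most $s-1$ iterations, and the candidate $w$ satisfies
\[
  \Delta(G)\;\leq\;\Delta(\cl(G))\;=\;\delta^-(w,\cl(G))\;\leq\;\delta^-(w,G)+s-1.
\]
If $w$ is selected, the loss is at most $s-1\leq T+s-2$. If not, then
$\delta^-(w,G)\leq T-1$, and the loss is $\Delta(G)\leq T+s-2$.
\end{proof}

The theorem now follows by choosing the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph in $\calG_n(k)$ has at most $M=kn$ edges. Let
\[
  s=\Bigl\lceil\sqrt{2M/3}\,\Bigr\rceil
  \qquad\text{and}\qquad
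  T=\Bigl\lfloor\frac{M}{s}+\frac{s-1}{2}\Bigr\rfloor+1.
\]
The closure mechanism with threshold $T$ is impartial by
Lemma~\ref{lem:impartial}. By Lemma~\ref{lem:loss}, and because
$s-1<\sqrt{2M/3}\leq s$, its loss on $\calG_n(k)$ is at most
\[
  T+s-2\;\leq\;\frac{M}{s}+\frac{3(s-1)}{2}
  \;<\;\sqrt{\frac{3M}{2}}+\sqrt{\frac{3M}{2}}\;=\;\sqrt{6kn}.\qedhere
\]
\end{proof}

We close with a remark on the limits of the argument. It uses nothing about the
input but its number of edges, and so gives a guarantee of $\sqrt{6M}$ on all
graphs with at most $M$ edges. For $M\leq n^2$ this has the right order of
magnitude. Indeed, \citet[Theorem~2]{cembrano2024} show that an impartial and
$\alpha$-additive mechanism on $\calG_p$ must have $\alpha\geq p-1$. For
$p=\lfloor\sqrt M\rfloor$, graphs in $\calG_p$ have at most $M$ edges, and the
lower bound survives the addition of $n-p$ isolated vertices, since selecting
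one of these has the same loss as selecting nobody. A guarantee of $o(\sqrt n)$
on $\calG_n(1)$ would therefore have to exploit the outdegree constraint beyond
the bound it places on the number of edges. We do not know whether such a
guarantee is possible.

\begin{thebibliography}{10}

\bibitem[Alon et~al.(2011)]{alon2011}
N.~Alon, F.~Fischer, A.~Procaccia, and M.~Tennenholtz.
\newblock Sum of us: Strategyproof selection from the selectors.
\newblock In \emph{Proceedings of the 13th Conference on Theoretical Aspects of
Rationality and Knowledge}, pages 101--110, 2011.

\bibitem[Bondy and Chv\'atal(1976)]{bondy1976}
J.~A. Bondy and V.~Chv\'atal.
\newblock A method in graph theory.
\newblock \emph{Discrete Mathematics}, 15(2):111--135, 1976.

\bibitem[Bousquet et~al.(2014)]{bousquet2014}
N.~Bousquet, S.~Norin, and A.~Vetta.
\newblock A near-optimal mechanism for impartial selection.
\newblock In \emph{Proceedings of the 10th Conference on Web and Internet
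Economics}, 2014. arXiv:1407.8535.

\bibitem[Caragiannis et~al.(2022)]{caragiannis2022}
I.~Caragiannis, G.~Christodoulou, and N.~Protopapas.
\newblock Impartial selection with additive approximation guarantees.
\newblock \emph{Theory of Computing Systems}, 66(3):721--742, 2022.
arXiv:1910.00135.

\bibitem[Cembrano et~al.(2022)]{cembrano2022}
J.~Cembrano, F.~Fischer, and M.~Klimm.
\newblock Optimal impartial correspondences.
\newblock In \emph{Proceedings of the 18th Conference on Web and Internet
Economics}, 2022. arXiv:2301.04544.

\bibitem[Cembrano et~al.(2024)]{cembrano2024}
J.~Cembrano, F.~Fischer, D.~Hannon, and M.~Klimm.
\newblock Impartial selection with additive guarantees via iterated deletion.
\newblock \emph{Games and Economic Behavior}, 144:203--224, 2024.
\newblock Announced at the 23rd ACM Conference on Economics and Computation,
2022. Theorem numbers and constants refer to arXiv:2205.08979.

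\bibitem[Fischer and Klimm(2015)]{fischer2015}
F.~Fischer and M.~Klimm.
\newblock Optimal impartial selection.
\newblock \emph{SIAM Journal on Computing}, 44(5):1263--1285, 2015.

\bibitem[Holzman and Moulin(2013)]{holzman2013}
R.~Holzman and H.~Moulin.
\newblock Impartial nominations for a prize.
\newblock \emph{Econometrica}, 81(1):173--196, 2013.

\bibitem[Mackenzie(2020)]{mackenzie2020}
A.~Mackenzie.
\newblock An axiomatic analysis of the papal conclave.
\newblock \emph{Economic Theory}, 69:713--743, 2020.

\bibitem[Tarski(1955)]{tarski1955}
A.~Tarski.
\newblock A lattice-theoretical fixpoint theorem and its applications.
\newblock \emph{Pacific Journal of Mathematics}, 5(2):285--309, 1955.

\end{thebibliography}

\end{document}
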